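# A short proof of the half-space critical exponents for high-dimensional percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee and Hanson determined the one-arm probability, the two-point function and the cluster-size tail of critical percolation in a high-dimensional half-space. We give a short proof of their theorem, valid whenever $d\ge7$ and the full-space two-point function has its mean-field decay. The proof rests on one first-moment gluing lemma, which controls the density of a single path and needs no regularity theory for clusters. It also gives their two-point estimate in boxes and the uniform half-space estimate of Panis and Schapira.

## 1. Introduction

### The theorem

Consider critical Bernoulli bond percolation on $\mathbb Z^d$. Write $|x|$ for the sup norm and $\langle x\rangle=\max\{1,|x|\}$. The edges are either the nearest-neighbour pairs, in which case we put $L=1$, or all pairs with $0<|x-y|\le L$.

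Let $\tau_\Lambda(x,y)$ be the probability that an open path with all its vertices in $\Lambda$ joins $x$ to $y$, and let $\tau=\tau_{\mathbb Z^d}$. We assume throughout that

$$d\ge7\qquad\text{and}\qquad \tau(x,y)\asymp\langle x-y\rangle^{2-d}.\tag{T}$$

This holds for the nearest-neighbour model when $d\ge11$ [H, FH], and for every $d\ge7$ when $L$ is large [HHS]. These are the two settings of [CH].

Let $\mathbb H=\{x\in\mathbb Z^d:x_1\ge0\}$, and let $\mathcal C_{\mathbb H}$ be the cluster of $0$ in $\mathbb H$. Let $\pi_{\mathbb H}(n)$ be the probability that $\mathcal C_{\mathbb H}$ contains a vertex with $|x|\ge n$.

**Theorem 1.** *Uniformly in $n\ge1$ and $x,y\in\mathbb H$, with $r=\langle x-y\rangle$,*

- **(a)** $\pi_{\mathbb H}(n)\asymp n^{-3}$;
- **(b)** $\displaystyle\tau_{\mathbb H}(x,y)\asymp r^{2-d}\min\Big\{1,\frac{1+x_1}r\Big\}\min\Big\{1,\frac{1+y_1}r\Big\}$;
- **(c)** $\mathbb P(|\mathcal C_{\mathbb H}|>n)\asymp n^{-3/4}$.

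Part (b) contains the three regimes of [CH, Theorem 1]. It gives $r^{2-d}$ when both heights $x_1,y_1$ are at least of order $r$. It gives $r^{1-d}$ when one height is $0$ and the other is of order $r$. It gives $r^{-d}$ when both heights are $0$. We also obtain the second theorem of [CH].

**Theorem 2.** *For each fixed $\lambda>1$, we have $\tau_{[-\lambda n,\lambda n]^d}(x,y)\asymp\langle x-y\rangle^{2-d}$, uniformly in $n$ and in lattice points $x,y\in[-n,n]^d$.*

### Previous proofs

Chatterjee and Hanson [CH] use the full-space one-arm estimate of Kozma and Nachmias [KN], together with the cluster regularity theory of [KN]. They prove several extension estimates by conditional second moments. They then obtain (a) from a count of spanning clusters, a mass transport and an induction on scales. Parts (b) and (c) use (a).

Three later works are closest to ours.

- Panis and Schapira [PS1] proved the uniform form of (b). Their proof takes the results of [CH] and of Chatterjee, Hanson and Sosoe [CHS] as input, and uses regular points and capacities.
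- Van Engelenburg, Garban, Panis and Severo [EGPS] gave a short proof of (a) for sufficiently spread-out models. It takes as input the near-critical estimates of Duminil-Copin and Panis [DP], which include a half-space estimate.
- Panis and Schapira [PS2] partially reversed the Simon–Lieb inequality under (T). They bounded the expected number of exit points of any set and reproved the theorem of [KN]. They use the regular points of [ASS] and Aizenman's cluster-volume estimates [A]. Their results do not include Theorem 1.

To our knowledge, [CH] has remained the only proof of all three parts in both settings.

### What is new

The theorems are known. Our contribution is the proof, which has three simplifications.

1. **One path replaces the cluster.** To glue connections, we ask only that some open path be sparse near its endpoint. The BK inequality shows that this is typical, and Harris's inequality controls the rest of the cluster. No cluster-volume large deviations, conditional second moments or capacities appear.
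2. **The gambler's-ruin bound comes first.** A pigeonhole argument in an annulus shows that the origin reaches $O(1/n)$ exit points of a half-box on average. In [CH] this is deduced from (a). Here it gives each upper bound in a few lines, so the spanning-cluster count and the half-space induction on scales disappear.
3. **The matching lower bound is soft.** It follows from the upper bound and a monotone subharmonic function of the height (Lemma 9).

The proofs of Theorem 1(b) and Theorem 2 use only (T) and the Harris and BK inequalities [G]. For (a) and (c) we also use, as [CH] does, the full-space bound of [KN]:

$$\pi(n):=\mathbb P\big(0\leftrightarrow\{x:|x|\ge n\}\big)\le Cn^{-2}.\tag{KN}$$

An optional appendix derives (KN) from our estimates and the classical susceptibility bound of [AN], so this citation conceals no regularity theory.

Several ideas are borrowed. Separating two connections by a large constant distance and then joining them by local surgery goes back to [AN]. Uniqueness of a pivotal exit is used in [CH, PS2], and [PS1, PS2] show that regularity is needed only on average. Working in an annulus and propagating lower bounds step by step are ideas of [CH]. We prove everything we use from these sources.

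## 2. Notation

Constants $c,C>0$ depend only on $d$ and $L$ unless stated otherwise. Paths are self-avoiding. A *box* is a product of finite integer intervals. For $z\in\mathbb R^d$ let $B(z,r)=\{x\in\mathbb Z^d:|x-z|\le r\}$, and let $B_r=B(0,r)$. Summing (T) gives, for $r\ge1$,

$$\sum_{y\in B(z,r)}\tau(x,y)\le Cr^2,\qquad \sum_w\tau(x,w)\tau(w,y)\le C\langle x-y\rangle^{4-d}.\tag{1}$$

An *exit* of a finite set $S$ is a vertex outside $S$ with a neighbour in $S$. For $x\in S$, the *exit measure* $\mu_S^x$ is the measure on the exits of $S$ with weights

$$\mu_S^x(v)=\tau_{S\cup\{v\}}(x,v).$$

Cutting a path at its first vertex outside $S$ and applying BK gives the Simon–Lieb inequality: for any $\Lambda$ and $y$,

$$\tau_\Lambda(x,y)\le\tau_S(x,y)+\sum_{v\in\Lambda}\mu_S^x(v)\,\tau_\Lambda(v,y).\tag{SL}$$

## 3. The gluing lemma

**Lemma 3.** *Let $q(r)$ be the probability that some open path has more than $r^{5/2}$ vertices in $B_r$. Then $q(r)\le C_Nr^{-N}$ for every $N$ and all $r\ge1$.*

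*Proof.* Count the tuples $(a_1,\dots,a_k)\in B_r^k$ for which the connections $a_i\leftrightarrow a_{i+1}$ occur disjointly. By BK and (1), the expected count is at most $C_kr^{d+2k}$. For large $r$, a path as in the statement supplies at least $c_kr^{5k/2}$ such tuples. Markov's inequality gives $q(r)\le C_kr^{d-k/2}$, and $k$ is arbitrary. ∎

The next lemma is an approximate converse to (SL). If $\tau_\Lambda(\cdot,y)$ is of order $h$ near a set of exits that carries a fixed fraction of the exit measure, then $\tau_\Lambda(x,y)$ is at least of order $h$ times that measure.

**Lemma 4 (gluing).** *For each $\varepsilon\in(0,\frac12]$ there are $A$ and $n_0$ such that the following holds for all $n\ge n_0$ and $h>0$. Let $x\in S\subset\Lambda$ and $y\in\Lambda$, and let $F$ be a set of exits of $S$. Put $f=\tau_\Lambda(\cdot,y)$ and $\mu=\mu_S^x$. Assume that*

- **(G1)** *$S$ is a box or $S=\Lambda\setminus B(y,n)$, and in either case $\operatorname{diam}S\le n/\varepsilon$ and $\operatorname{dist}(y,S)\ge\varepsilon n$;*
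- **(G2)** *$f\ge\varepsilon h$ on $B(v,\varepsilon n)$ for every $v\in F$, so in particular these cubes lie in $\Lambda$;*
- **(G3)** *$f(w)\le\varepsilon^{-1}h\max\{1,n/\langle w-y\rangle\}^{d-1}$ for every $w$.*

*Then*

$$\mu(F)\le A\,\frac{f(x)}h+\varepsilon\mu(\Lambda)+n^{-2}.$$

The hypotheses weaken as $\varepsilon$ decreases, so in applications we may take $\varepsilon$ to be as small a constant as we like. When $h=n^{2-d}$, condition (G3) follows from (T).

*Proof.* We choose a large integer $K$ depending on $\varepsilon$, and then take $n$ large. In this proof $c$ and $C$ may depend on $\varepsilon$, but not on $K$.

For $v\in F$, call a path from $x$ to $v$ in $S\cup\{v\}$ *thin* if it has at most $r^{5/2}$ vertices in $B(v,r)$ for every integer $r\ge K$. Let $T_v$ be the event that some thin path from $x$ to $v$ is open.

**Step 1: most exits are reached by thin paths.** We show that

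$$\sum_{v\in F}\mathbb P(T_v)\ge\mu(F)-\varepsilon\mu(\Lambda)-n^{-2}.\tag{2}$$

If an open path from $x$ to $v$ in $S\cup\{v\}$ violates thinness at radius $r$, cut it at its first vertex $a$ in $B(v,r)$. By BK,

$$\mu(F)-\sum_{v\in F}\mathbb P(T_v)\le\sum_{r\ge K}q(r)W(r),\qquad W(r):=\sum_{v\in F}\ \sum_{a\in S\cap B(v,r)}\tau_S(x,a).$$

By Lemma 3, (2) follows for large $K$ once we prove

$$W(r)\le Cr^{5d}\big(\mu(\Lambda)+n^{-2}\big).$$

If $r^2>\varepsilon n$, this is immediate from $W(r)\le Cn^{2d}$.

Otherwise, fix $v\in F$ and $a\in S\cap B(v,r)$, and put $U=B(v,r^2)\subset\Lambda$. A path from $a$ to $v$ either has its first vertex outside $S$ in $U$, or visits an exit of $U$. There are at most $Cr^{2(d-1)}$ exits of $U$, each at distance at least $r^2/2$ from $a$ and $v$. So (T) and BK give

$$cr^{2-d}\le\tau(a,v)\le\mu_S^a(U)+Cr^{2(d-1)}r^{4(2-d)}=\mu_S^a(U)+Cr^{6-2d}.$$

Since $r\ge K$ is large, $\mu_S^a(U)\ge cr^{2-d}$. Harris's inequality gives $\tau_S(x,a)\mu_S^a(U)\le\mu(U)$, and hence

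$$\tau_S(x,a)\le Cr^{d-2}\mu\big(B(v,r^2)\big).$$

There are at most $Cr^d$ choices of $a$ for each $v$, and each vertex lies in at most $Cr^{2d}$ of the cubes $B(v,r^2)$. Thus $W(r)\le Cr^{4d}\mu(\Lambda)$, which proves (2).

**Step 2: the cluster of a thin path is easy to avoid.** Fix $v\in F$. For both shapes allowed in (G1), there is a vertex $v^*$ such that $B(v^*,K)$ contains $v$ and is disjoint from $S$. By (G2), this cube lies in $\Lambda$ and $f(v^*)\ge\varepsilon h$. Let

$$E_v=\{x\leftrightarrow v\text{ in }S\cup\{v\}\}\cap\{v^*\leftrightarrow y\text{ in }\Lambda\}\cap\{x\not\leftrightarrow y\text{ in }\Lambda\}.$$

We show that

$$\mathbb P(E_v)\ge\tfrac12\varepsilon h\,\mathbb P(T_v).\tag{3}$$

Explore the cluster $\mathcal C$ of $x$ in $\Lambda$. This decides $T_v$ and leaves the edges within $\Lambda\setminus\mathcal C$ unexamined. For every fixed set $V$, BK gives

$$\tau_{\Lambda\setminus V}(v^*,y)\ge f(v^*)-\sum_{w\in V}\tau(v^*,w)f(w).$$

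Taking $V=\mathcal C$ and averaging over $T_v$, we obtain

$$\mathbb P(E_v)\ge\varepsilon h\,\mathbb P(T_v)-\sum_w\mathbb P(T_v,\,x\leftrightarrow w)\,\tau(v^*,w)f(w).\tag{4}$$

Order the finitely many thin paths from $x$ to $v$. On $T_v$, let $\Gamma$ be the first open one. Given that a thin path $\gamma$ is open, $\{\Gamma=\gamma\}$ is a decreasing event of the other edges. The event that $w$ is connected to some vertex of $\gamma$ is an increasing event of those edges. Harris's inequality therefore gives

$$\mathbb P(\Gamma=\gamma,\,x\leftrightarrow w)\le\mathbb P(\Gamma=\gamma)\sum_{a\in\gamma}\tau(a,w).\tag{5}$$

Next, for $a\in S\cup\{v\}$,

$$\sum_w\tau(a,w)\tau(v^*,w)f(w)\le Ch\langle a-v^*\rangle^{4-d}.\tag{6}$$

Indeed, outside $B(y,\varepsilon n/2)$ we have $f\le Ch$, and (1) applies. Inside this cube, both factors $\tau$ are at most $Cn^{2-d}$ by (G1), and $f$ sums to at most $Chn^d$ by (G3). This part contributes at most $Chn^{4-d}$, which suffices because $|a-v^*|\le Cn$.

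Every $a\in S\cup\{v\}$ satisfies $|a-v^*|\ge K-L\ge K/2$. Since $|v-v^*|\le K$, it follows that $|a-v^*|\ge\frac13\max\{K,|a-v|\}$. For a thin path $\gamma$, summing over dyadic shells around $v$ gives

$$\sum_{a\in\gamma}\langle a-v^*\rangle^{4-d}\le C\sum_{j\ge0}(2^jK)^{5/2+4-d}\le CK^{-1/2},\tag{7}$$

because $d\ge7$. By (5)–(7), the sum in (4) is at most $CK^{-1/2}h\,\mathbb P(T_v)$. This proves (3) for large $K$.

**Step 3: local surgery.** Let $D_v$ be the event that $x\leftrightarrow v$ in $S\cup\{v\}$, that $x\leftrightarrow y$ in $\Lambda$, and that every open path from $x$ to $y$ in $\Lambda$ visits $v$.

The events $D_v$, $v\in F$, are disjoint. Suppose that $D_v$ and $D_{v'}$ both hold, and that an open path from $x$ to $y$ in $\Lambda$ visits $v$ before $v'$. Replacing its part up to $v'$ by an open path in $S\cup\{v'\}$ avoids $v$, a contradiction.

Fix a nearest-neighbour path from $v$ to $v^*$ in $B(v^*,K)$. On $E_v$, let $w$ be its first vertex that is connected to $y$ in $\Lambda$; note that $w\ne v$. Open the segment from $v$ to $w$, and close all other edges at the interior vertices of this segment.

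These interior vertices lie neither in $S\cup\{v\}$ nor in the cluster of $y$ in $\Lambda$. So the connections $x\leftrightarrow v$ in $S\cup\{v\}$ and $w\leftrightarrow y$ in $\Lambda$ survive. Every open path from $x$ to $y$ in $\Lambda$ must use a newly opened edge, and must therefore traverse the whole segment. Hence $D_v$ now holds.

Only edges touching $B(v^*,K)$ were changed, so $\mathbb P(E_v)\le C_K\mathbb P(D_v)$. By disjointness, $\sum_{v\in F}\mathbb P(E_v)\le C_Kf(x)$. Together with (2) and (3), this proves the lemma. ∎

## 4. The upper bound in (b)

We first recover two known facts; see [HS, CH, PS2].

**Lemma 5.**

1. *For every box $S$ and every $x\in S$, we have $c\le\mu_S^x(\mathbb Z^d)\le C$.*
2. *There is an integer $M\ge3$ such that $\tau_{B(y,Mr)}(y,w)\ge cr^{2-d}$ for all $r\ge1$, $y\in\mathbb Z^d$ and $w\in B(y,2r)$.*

*Proof.* For part 1, take $\Lambda=\mathbb Z^d$ and $y=x+ne_1$, with $n$ large compared with $\operatorname{diam}S$. Then $\tau(\cdot,y)\asymp n^{2-d}$ on $B(x,n/2)$, so (SL) gives the lower bound. Apply Lemma 4 with $h=n^{2-d}$, with $F$ the set of all exits, and with a small $\varepsilon$ independent of $S$. It gives $\mu(F)\le C+\frac12\mu(F)$, which is the upper bound.

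For part 2, (SL) and part 1 give

$$c(2r)^{2-d}\le\tau(y,w)\le\tau_{B(y,Mr)}(y,w)+C\big((M-2)r\big)^{2-d}.$$

Take $M$ large. ∎

**Proposition 6 (gambler's ruin).** *For every large integer $n$ there is a box $R$ with $0\in R\subset\mathbb H\cap B_{2Mn}$ and $\mu_R^0(\mathbb H)\le C/n$.*

*Proof.* Let $\Lambda=B_{Mn}$ and $S=\Lambda\setminus B_n$. Apply Lemma 4 with $y=0$, $h=n^{2-d}$, and $F$ the set of exits of $S$ in $B_n$. Condition (G2) holds by Lemma 5(2). Since $\mu(\Lambda)=\mu(F)$, we obtain, for every $x\in S$,

$$\sum_{v\in B_n}\tau_{S\cup\{v\}}(x,v)\le Cn^{d-2}\tau_\Lambda(x,0)+2n^{-2}.$$

Sum this over the set $I$ of vertices of $\Lambda$ that have a neighbour outside $\Lambda$. We have $|I|\le Cn^{d-1}$. Opening one further edge shows that $\sum_{x\in I}\tau_\Lambda(0,x)\le C\mu_\Lambda^0(\mathbb Z^d)\le C$. Hence

$$\sum_{v\in B_n}\sum_{x\in I}\tau_{S\cup\{v\}}(v,x)\le Cn^{d-2}.$$

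The face $\{v\in B_n:v_1=n\}$ has at least $n^{d-1}$ vertices. For one of them, $v$, the inner sum is therefore at most $C/n$.

Let $z=v+e_1$ and $R'=\Lambda\cap(z+\mathbb H)$, which is a box contained in $S$. An exit of $R'$ in $z+\mathbb H$ lies outside $\Lambda$, so its neighbours in $R'$ belong to $I$. Opening the edge $\{v,z\}$, we get

$$\mu_{R'}^z(z+\mathbb H)\le C\sum_{x\in I}\tau_{R'}(z,x)\le C\sum_{x\in I}\tau_{S\cup\{v\}}(v,x)\le C/n.$$

Take $R=R'-z$. ∎

**Corollary 7.** *If $z\in\Lambda$ minimises or maximises some coordinate over $\Lambda$, then for all $y$,*

$$\tau_\Lambda(z,y)\le\frac C{\langle z-y\rangle}\ \max_{w\in B(z,|z-y|/2)}\tau_\Lambda(w,y).$$

*Proof.* By symmetry, assume $z=0$ and $\Lambda\subset\mathbb H$. For bounded $|y|$, take $w=0$. Otherwise, apply (SL) with the box $R$ of Proposition 6 for $n=\lfloor|y|/(8M)\rfloor$. ∎

The corollary applies to a boundary point of $\mathbb H$. It also applies to any exit $v$ of a box $S$, with $\Lambda=S\cup\{v\}$. Combined with (T), these two cases give

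$$\tau_{\mathbb H}(z,y)\le C\langle z-y\rangle^{1-d}\quad\text{if }z_1=0,\qquad\qquad\mu_S^x(v)\le C|x-v|^{1-d}.\tag{8}$$

Now let $x,y\in\mathbb H$ and $\mathbb H_j=\{z:z_1\ge j\}$. Cutting a path at a lowest vertex gives

$$\tau_{\mathbb H}(x,y)\le\sum_{j=0}^{x_1}\ \sum_{z:\,z_1=j}\tau_{\mathbb H_j}(x,z)\,\tau_{\mathbb H_j}(y,z).$$

For each $z$, one of the two factors is at most $C\langle x-y\rangle^{1-d}$ by (8). Each factor also sums over $z$ to at most $C$. To see this, take $S=\mathbb H_j\cap B_N$, note that $p_c\tau_S(x,z)\le\mu_S^x(z-e_1)$, apply Lemma 5(1), and let $N\to\infty$. Therefore

$$\tau_{\mathbb H}(x,y)\le C(1+x_1)\langle x-y\rangle^{1-d}.\tag{9}$$

We finish as in [PS1]. For $n\ge1$, the box $\mathbb H\cap B(x,n)$ has at most $Cn^{d-1}$ exits in $\mathbb H$, all at distance more than $n$ from $x$. By Corollary 7 and (9), each has weight at most $C(1+x_1)n^{-d}$. Thus

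$$\mu_{\mathbb H\cap B(x,n)}^x(\mathbb H)\le C\,\frac{1+x_1}n.\tag{10}$$

Apply (SL) to this box with $n=|x-y|/4$, and bound $\tau_{\mathbb H}(y,v)$ by (9). For large $|x-y|$ this gives

$$\tau_{\mathbb H}(x,y)\le C(1+x_1)(1+y_1)\langle x-y\rangle^{-d},\tag{11}$$

and for bounded $|x-y|$ the same bound is trivial. The minimum of (T), (11), (9), and (9) with $x,y$ exchanged is the upper bound in Theorem 1(b).

## 5. The lower bound in (b)

### Away from the boundary

**Proposition 8.** *For each $\delta\in(0,1)$ there is $c_\delta>0$ such that the following holds for all $n$ large in terms of $\delta$. If $|x-y|\le n$ and $B(z,\delta n)\subset\Lambda$ for every point $z$ of the real segment $[x,y]$, then $\tau_\Lambda(x,y)\ge c_\delta n^{2-d}$.*

*Proof.* Put $f=\tau_\Lambda(\cdot,y)$ and $\rho=\delta n/M$. By Lemma 5(2), $f\ge cn^{2-d}$ on $B(y,2\rho)$. We prove the following for a small constant $\eta\in(0,\frac14)$.

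> If $z\in[x,y]$ and $f\ge\alpha n^{2-d}$ on $B(z,\rho)$, then, for large $n$, $f\ge\alpha'n^{2-d}$ on $B(z,(1+\eta)\rho)$. Here $\alpha'>0$ depends only on $\alpha$ and $\delta$.

This lets us move the centre $z$ a distance $\eta\rho$ along the segment. Starting from $y$, we reach $x$ in at most $\lceil M/(\eta\delta)\rceil$ steps, and the proposition follows.

Let $w\in B(z,(1+\eta)\rho)$. We may assume $w\notin B(y,2\rho)$. Put $S=B(w,\rho/2)\subset\Lambda$, and let $F$ be the set of exits of $S$ in $B(z,(1-\eta)\rho)$. An exit $w+\xi$ belongs to $F$ whenever, for every $i$,

$$|\xi_i|\ge2\eta\rho\qquad\text{and}\qquad\xi_i(z_i-w_i)\ge0.$$

At most $C\eta\rho^{d-1}$ exits fail the first condition for some $i$. By (8), their total weight is at most $C\eta$. By reflection symmetry, the remaining weight is shared equally among the $2^d$ sign patterns of $\xi$. So Lemma 5(1) gives

$$\mu_S^w(F)\ge2^{-d}(c-C\eta),\qquad\mu_S^w(\Lambda)\le C.$$

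Fix $\eta$ so that the first bound is positive. For $v\in F$ we have $f\ge\alpha n^{2-d}$ on $B(v,\eta\rho)$. Lemma 4, with starting point $w$, $h=n^{2-d}$ and $\varepsilon$ small, now gives $f(w)\ge\alpha'n^{2-d}$. ∎

*Proof of Theorem 2.* The upper bound is (T). For the lower bound, apply Proposition 8 at scale $|x-y|$ with $\delta=\frac12\min\{1,\lambda-1\}$. If $|x-y|$ is bounded, open a shortest nearest-neighbour path instead. ∎

### Near the boundary

**Lemma 9.** *There is $\delta\in(0,\frac12)$ such that, for all large $n$ and all $x\in\mathbb H$ with $x_1\le n$,*

$$\mu_{\mathbb H\cap B(x,n)}^x\big(\{v:v_1\ge2\delta n\}\big)\ge c\,\frac{1+x_1}n.$$

*Proof.* For $x\in\mathbb H$ define

$$g(x_1)=\limsup_{N\to\infty}\frac1N\sum_{y\in B(x,N)}\tau_{\mathbb H}(x,y).$$

By translation invariance and monotonicity in the domain, the right side depends only on $x_1$ and is nondecreasing in $x_1$. By (9), $g(k)\le C(1+k)$.

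We also have $g(0)>0$. Indeed, Lemma 5(2) and a cut at a lowest vertex $z$ give

$$cN^2\le\sum_{y\in B_N}\tau_{B_{MN}}(0,y)\le\sum_{y\in B_N}\sum_{z\in B_{MN}}\tau_{\mathbb H}(0,-z)\,\tau_{\mathbb H}(0,y-z)\le\Big(\sum_{u\in B_{2MN}}\tau_{\mathbb H}(0,u)\Big)^2.$$

The limit superior defining $g$ is unchanged if the cube is centred at any other fixed point. So summing (SL) over $y$ gives, for every $n\ge1$,

$$g(x_1)\le\sum_{v\in\mathbb H}\mu(v)\,g(v_1),\qquad\text{where }\mu=\mu_{\mathbb H\cap B(x,n)}^x.\tag{12}$$

For $x=0$, monotonicity and (10) turn this into $g(0)\le Cg(n+L)/n$. Hence $g(k)\asymp1+k$.

For general $x$, split the sum in (12) at height $2\delta n$ and use (10) on the lower part:

$$c(1+x_1)\le C(1+2\delta n)\frac{1+x_1}n+Cn\,\mu\big(\{v:v_1\ge2\delta n\}\big).$$

For small $\delta$ and large $n$, the first term on the right is at most half the left side. ∎

*Proof of the lower bound in Theorem 1(b).* For bounded $|x-y|$, open a shortest nearest-neighbour path. So assume that $n=|x-y|/10$ is large. With $\delta$ from Lemma 9, put

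$$m(u)=\min\Big\{1,\frac{1+u_1}n\Big\},\qquad U_x=\{u\in B(x,2n):u_1\ge\delta n\},$$

and define $U_y$ in the same way.

> **Claim.** Let $z\in\mathbb H$ with $|z-x|\ge4n$. If $\tau_{\mathbb H}(u,z)\ge\alpha\,m(z)n^{2-d}$ for all $u\in U_x$, then, for large $n$, $\tau_{\mathbb H}(x,z)\ge\alpha'm(x)m(z)n^{2-d}$. Here $\alpha'>0$ depends only on $\alpha$.

If $x_1\ge\delta n$, then $x\in U_x$ and the claim is immediate. Otherwise apply Lemma 4 with target $z$ and

$$\Lambda=\mathbb H,\qquad S=\mathbb H\cap B(x,n),\qquad F=\{\text{exits }v:v_1\ge2\delta n\},\qquad h=m(z)n^{2-d}.$$

Condition (G2) holds by hypothesis. Condition (G3) follows from (T) if $m(z)=1$, and from (9) otherwise. Lemma 9 and (10) give $\mu(F)\ge c\,m(x)$ and $\mu(\mathbb H)\le Cm(x)$, and we have $m(x)\ge1/n$. So for small $\varepsilon$ and large $n$, the two error terms in Lemma 4 total at most $\mu(F)/2$. This proves the claim.

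By Proposition 8 at scale $14n$, we have $\tau_{\mathbb H}(u,z)\ge cn^{2-d}$ for all $u\in U_x$ and $z\in U_y$. Since $m\ge\delta$ on $U_y$, the claim gives

$$\tau_{\mathbb H}(z,x)\ge c\,m(x)n^{2-d}\qquad\text{for all }z\in U_y.$$

This is the hypothesis of the claim with $(y,x)$ in place of $(x,z)$. A second application gives $\tau_{\mathbb H}(y,x)\ge c\,m(x)m(y)n^{2-d}$, as required. ∎

## 6. Proof of (a) and (c)

**Upper bounds.** Cut an arm at its first exit from $\mathbb H\cap B_n$. For $n\ge L$, BK, (10) and (KN) give

$$\pi_{\mathbb H}(3n)\le\mu_{\mathbb H\cap B_n}^0(\mathbb H)\,\pi(n)\le Cn^{-3}.$$

By monotonicity, this is the upper bound in (a). By Markov's inequality and (8),

$$\mathbb P(|\mathcal C_{\mathbb H}|>t)\le\pi_{\mathbb H}(n)+\frac1t\sum_{y\in B_n}\tau_{\mathbb H}(0,y)\le Cn^{-3}+\frac{Cn}t.$$

Taking $n=\lceil t^{1/4}\rceil$ gives the upper bound in (c).

**Lower bounds.** Let $Y$ be the number of $y\in\mathcal C_{\mathbb H}\cap B_{2n}$ with $y_1\ge n$. By (b), $\mathbb EY\ge cn$.

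If $y,y'\in\mathcal C_{\mathbb H}$, then some vertex $z$ has edge-disjoint open paths in $\mathbb H$ to $0$, $y$ and $y'$. So BK, (T), (1) and (8) give

$$\mathbb EY^2\le\sum_z\tau_{\mathbb H}(0,z)\Big(\sum_{y\in B_{2n}}\tau(z,y)\Big)^2\le Cn^4\sum_{|z|\le4n}\langle z\rangle^{1-d}+Cn^{2d}\sum_{|z|>4n}|z|^{5-3d}\le Cn^5.$$

For a small constant $\beta>0$, the upper bound in (a) gives

$$\mathbb E[Y;\,Y\le\beta n^4]\le\beta n^4\pi_{\mathbb H}(n)\le\tfrac12\mathbb EY.$$

By Cauchy–Schwarz,

$$\mathbb P(Y>\beta n^4)\ge\frac{(\mathbb EY)^2}{4\,\mathbb EY^2}\ge cn^{-3}.$$

On this event, $\mathcal C_{\mathbb H}$ reaches distance $n$ and has more than $\beta n^4$ vertices. This proves the lower bound in (a). Taking $n=\lceil(t/\beta)^{1/4}\rceil$ gives $\mathbb P(|\mathcal C_{\mathbb H}|>t)\ge ct^{-3/4}$, which completes the proof of Theorem 1. ∎

## Appendix. A derivation of (KN)

Sections 2–5 did not use (KN). We deduce it from (10) by the entropy method of Dewan and Muirhead [DM], as refined in [EGPS]. Estimate (10) replaces the correlation-length input of those papers.

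A subscript $p$ denotes percolation at a parameter $p<p_c$. Let $\chi(p)=\sum_x\tau_p(0,x)$. Aizenman and Newman [AN] proved that $\chi(p)\le C/(p_c-p)$ whenever $\sum_{x,y}\tau(0,x)\tau(x,y)\tau(y,0)<\infty$. This triangle condition follows from (T).

**A subcritical bound.** Let $L\le n\le k<2n$ be integers, and let $v$ be an exit of $B_k$. Some lattice symmetry $\sigma$ fixing $0$ satisfies $B_k\cup\{v\}\subset v+\sigma\mathbb H$. Apply (SL) at parameter $p$, starting from $v$, with $S=v+\sigma(\mathbb H\cap B_n)$. This set does not contain $0$, and exit weights increase with $p$. Summing over all such symmetries to remove the dependence on $v$, we get

$$\mu_{B_k,p}^0(v)\le\sum_\sigma\sum_{w\in\mathbb H}\mu_{\mathbb H\cap B_n}^0(w)\,\tau_p(v+\sigma w,0),$$

where $\sigma$ runs over all lattice symmetries fixing $0$. Each $v$ is an exit of $B_k$ for at most $L$ values of $k$. So by (10),

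$$\sum_{k=n}^{2n-1}\mu_{B_k,p}^0(\mathbb Z^d)\le C\chi(p)/n.$$

Some term of this sum is at most $C\chi(p)/n^2$. Cutting an arm at its first exit from that box gives

$$\pi_p(4n)\le C\chi(p)n^{-2}\pi(n).\tag{13}$$

**Comparison with $p_c$.** Explore the cluster of $0$ one edge at a time, stopping when it is exhausted or reaches distance $4n$. Let $Q_p$ and $Q$ be the laws of the exploration record at $p$ and at $p_c$.

Under $Q_p$, the expected number of examined edges is at most $C\chi(p)$. Each contributes at most $C(p_c-p)^2$ to the relative entropy $D(Q_p\|Q)$. The chain rule and the standard bound on the Hellinger distance give

$$\sum_\omega\Big(\sqrt{Q(\omega)}-\sqrt{Q_p(\omega)}\Big)^2\le D(Q_p\|Q)\le C(p_c-p)^2\chi(p).$$

Summing the inequality $b\le2a+2(\sqrt b-\sqrt a)^2$, with $a=Q_p(\omega)$ and $b=Q(\omega)$, over the records that reach distance $4n$ yields

$$\pi(4n)\le2\pi_p(4n)+C(p_c-p)^2\chi(p).\tag{14}$$

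Take $p=p_c-A/n^2$, so that $\chi(p)\le Cn^2/A$. For a large constant $A$ and all large $n$, (13) and (14) give

$$(4n)^2\pi(4n)\le\tfrac12n^2\pi(n)+CA.$$

Hence $n^2\pi(n)$ is bounded along the powers of $4$, and by monotonicity of $\pi$ it is bounded for all $n$. ∎
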